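\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\CO}{\mathcal O}
\newcommand{\CN}{\mathcal N}
\newcommand{\CF}{\mathcal F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bS}{\mathbf S}
\newcommand{\bP}{\mathbf P}
\newcommand{\bL}{\mathbf L}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rank}{rk}

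\title[Integral Hodge classes on CM abelian varieties]
{On the integral Hodge conjecture\\ for powers of a CM abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find generators, over the integers, for the Hodge ring of a nondegenerate
abelian variety with complex multiplication by a maximal order. We deduce the
integral Hodge conjecture, in all codimensions, for all powers of such a
variety, provided that it is a Jacobian or that every prime $p$ has
ramification indices less than $p$ in the real subfield of the CM field.
\end{abstract}

\maketitle

\section{Introduction}

We work with complex varieties and, by default, with integral cohomology.

\subsection{Statement of the problem}\label{s.problem}
Let $X$ be an abelian variety, and let $\Hdg(X)\subset H^*(X)$ be its ring of
integral Hodge classes. The \emph{integral Hodge conjecture} for $X$ asserts
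that each element of $\Hdg(X)$ is an integral combination of classes of
subvarieties.

The conjecture is true if $\dim X\le3$, see Grabowski~\cite{Gr}, and it is
true for one-cycles on products of Jacobians, see Beckmann and
de~Gaay Fortman~\cite{BG}. On the other hand, Engel, de~Gaay Fortman, and
Schreieder~\cite{EGS} disproved it for a very general principally polarized
abelian variety of any dimension $g\ge4$. Their argument relies on
degenerations and does not apply to varieties defined over a number field,
\emph{cf.}\ the problem raised by Milne~\cite{Mi}. In particular, it leaves
open the case of complex multiplication. The rational Hodge conjecture in this
case is the subject of the recent preprint~\cite{OA}, which is not used below.

By a \emph{CM abelian variety} we mean a variety isogenous to a product of
simple abelian varieties with complex multiplication. The centre $E$ of
$\End(X)\otimes\Q$ is then a product of CM fields. We denote by $F\subset E$
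the product of their maximal real subfields, and by $\CO_F\subset\CO_E$ the
maximal orders.

\begin{definition}\label{def.main}
A CM abelian variety $X$ is called
\begin{enumerate}
\item \emph{maximal at a prime $p$} if the index of $E\cap\End(X)$ in $\CO_E$
is prime to~$p$;
\item \emph{maximal} if $\CO_E\subset\End(X)$;
\item \emph{nondegenerate} if, for each $n\ge1$, the $\Q$-algebra
$\Hdg(X^n)\otimes\Q$ is generated by divisor classes.
\end{enumerate}
We denote by $e_p(X)$ the largest ramification index over $p$ in the factors
of~$F$.
\end{definition}

These notions do not change when $X$ is replaced with a power. Every CM
abelian variety is isogenous to a maximal one. Nondegeneracy is an isogeny
invariant, and it is the typical behaviour of a CM type; see~\cite{Go} for a
survey and Section~\ref{S.examples} for examples.

The square of a divisor class $D$ on an abelian variety is always divisible
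by~$2$. More generally, the divided powers $D^{[j]}:=D^j\!/j!$ are integral.
Thus, there is a chain of subrings
\[
\bS(X)\subset\bP(X)\subset\bL(X)\subset\Hdg(X),
\]
where $\bS(X)$ is generated by the N\'eron--Severi group $\NS(X)$, the ring
$\bP(X)$ is generated by all $D^{[j]}$, $D\in\NS(X)$, and
\[
\bL(X):=(\bS(X)\otimes\Q)\cap H^*(X)
\]
is the ring of integral \emph{Lefschetz classes}. If $X$ is nondegenerate,
then $\bL(X)=\Hdg(X)$. Our task is to decide when the finite groups
$\bL(X)/\bP(X)$ and $\bL(X)/\bS(X)$ vanish. The difficulty is concentrated at
the primes ramified in~$E$, where the integral cohomology does not split into
eigenspaces.

\subsection{Principal results}\label{s.results}
In the first two theorems, the CM type is arbitrary and no polarization is
chosen.

\begin{theorem}[see \S\ref{proof.P}]\label{th.P}
If a CM abelian variety $X$ is maximal at~$p$, then the order of
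$\bL(X)/\bP(X)$ is prime to~$p$. In particular, $\bL(X)=\bP(X)$ whenever $X$
is maximal.
\end{theorem}

\begin{theorem}[see \S\ref{proof.S}]\label{th.S}
Let $X$ be a CM abelian variety maximal at~$p$. The order of $\bL(X)/\bS(X)$
is prime to~$p$ if and only if $e_p(X)<p$.
\end{theorem}

The inequality $e_p(X)<p$ is automatic if $p$ exceeds the dimensions of the
simple factors of~$X$. It puts no restriction on the extension $E/F$, which
may be wildly ramified.

\begin{theorem}[see \S\ref{proof.IHC}]\label{th.IHC}
Let $X$ be a maximal nondegenerate CM abelian variety. The integral Hodge
conjecture holds for all powers $X^n$, in all codimensions, under either of
the following assumptions:
\begin{enumerate}
\item\label{IHC.1} $e_p(X)<p$ for all primes~$p$;
\item\label{IHC.2} $X$ has a principal polarization $\Theta$ whose minimal
class $\Theta^{[\dim X-1]}$ is algebraic; for example, $X$ is a product of
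Jacobians.
\end{enumerate}
In case~\eqref{IHC.1}, every integral Hodge class on $X^n$ is a polynomial
with integral coefficients in divisor classes.
\end{theorem}

For a principally polarized variety, condition~\eqref{IHC.2} is also
necessary. Hence, in this case the conjecture for all powers of $X$ is
equivalent to the algebraicity of a single curve class.

\begin{corollary}[see \S\S\ref{s.all.dim}--\ref{s.curves}]\label{cor.list}
The integral Hodge conjecture holds for all powers of the following varieties:
\begin{enumerate}
\item\label{list.1} maximal nondegenerate simple CM abelian varieties such
that $F$ has odd square free discriminant, or is abelian of odd square free
conductor (there are such varieties in every dimension);
\item\label{list.2} maximal principally polarized CM abelian varieties of
dimension at most three;
\item\label{list.3} the hyperelliptic curves $y^2=x^p+1$, $p$ an odd prime,
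and $y^2=x^{2^r+1}-x$, $r\ge2$, as well as their Jacobians.
\end{enumerate}
\end{corollary}

The closest earlier result is \cite[Theorem~1.1]{BG}. It implies that, under
assumption~\eqref{IHC.2} of Theorem~\ref{th.IHC}, the subring $\bP(X^n)$
consists of algebraic classes. What is new here is that this subring, or even
$\bS(X^n)$, exhausts the integral Hodge classes in all degrees.

We do not settle the conjecture for every CM abelian variety. Nothing is
claimed about the Hodge classes outside $\bL(X)$, or about the primes at which
$X$ is not maximal (Theorem~\ref{th.P} may fail there, see
\S\ref{s.nonmax}). If $e_p(X)\ge p$ and assumption~\eqref{IHC.2} is not
available, we only reduce the problem to the algebraicity of the classes
$D^{[j]}$.

\subsection{Contents of the paper}
Section~\ref{S.prelim} collects the necessary multilinear algebra and
representation theory. In Section~\ref{S.local}, the problem is localized and
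becomes a question on the integral invariants of a maximal torus of a
symplectic group. Section~\ref{S.cov} is the core of the paper. There we study,
in an arbitrary characteristic, the values of the covariants of one matrix. The
theorems are proved in Section~\ref{S.proofs}, and Section~\ref{S.examples}
contains examples.

Obtaining the invariants of a centralizer as values of covariants is an idea
of Vust, see \cite[\S6]{KP}. The use of good filtrations in such questions is
due to Donkin~\cite{Do1,Do2}. To prove that a sublattice is primitive, we pass
to a graded model and compare an estimate valid at every prime with a known
rank. The same device was applied by Degtyarev~\cite{De} to the
N\'eron--Severi groups of Fermat and Delsarte surfaces.

\section{Preliminaries}\label{S.prelim}

\subsection{Bivectors}\label{s.bivectors}
Let $U$ be a free module of finite rank over a commutative ring. If a bivector
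$\theta\in\Lambda^2U$ is written as a sum of decomposable ones, its divided
power $\theta^{[j]}$ is the $j$-th elementary symmetric function of the
summands. The result does not depend on the decomposition and is compatible
with linear maps and base change. Put $\exp\theta:=\sum_j\theta^{[j]}$, so that
\begin{equation}\label{eq.exp}
\exp(\theta_1+\theta_2)=\exp\theta_1\wedge\exp\theta_2,\qquad
\exp(c\theta)=\sum\nolimits_jc^j\theta^{[j]}.
\end{equation}

Assume that $U=U'\oplus U''$, where $U''$ is free of even rank, and fix a
generator of the top exterior power of~$U''$. Taking the coefficient of this
generator, we get the \emph{Berezin integral}
\[
\textstyle\int\colon\Lambda U=\Lambda U'\otimes\Lambda U''
\longrightarrow\Lambda U'.
\]
For $\theta''\in\Lambda^2U''$, the scalar $\Pf\theta'':=\int\exp\theta''$ is
the Pfaffian. The next lemma is the standard formula for Gaussian integrals.

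\begin{lemma}\label{lem.Gauss}
Let $\theta\in\Lambda^2U$, and assume that its component
$\theta''\in\Lambda^2U''$ has invertible Pfaffian. Then
\[
\textstyle\int\exp\theta=\Pf\theta''\cdot\exp\theta'
\]
for a bivector $\theta'\in\Lambda^2U'$ which is canonically determined by
$\theta$ and $U'\subset U$, compatibly with base change.
\end{lemma}

\begin{proof}
Regard $\theta$ as an alternating form on the dual module $U^\vee$. It is
perfect on the annihilator of~$U'$; hence, this annihilator splits off as an
orthogonal summand. Dually, we obtain decompositions $U=U'\oplus\tilde U$ and
$\theta=\theta'+\tilde\theta$, with $\theta'\in\Lambda^2U'$ and
$\tilde\theta\in\Lambda^2\tilde U$. The projection $\tilde U\to U''$ is an
isomorphism taking $\tilde\theta$ to~$\theta''$. On $\Lambda\tilde U$, the
integral vanishes in all degrees but the top one, so that
$\int\exp\tilde\theta=\Pf\theta''$. It remains to use~\eqref{eq.exp}.
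\end{proof}

\subsection{Symplectic notation}\label{s.symplectic}
Let $V$ be a free module of rank $2e$ with a perfect alternating form
$\langle\,,\rangle$ and a symplectic basis $u_s,v_s$, $1\le s\le e$. The map
\[
\End V\to V\otimes V,\qquad
z\mapsto[z]:=\sum\nolimits_s(zu_s\otimes v_s-zv_s\otimes u_s),
\]
is an $\Sp(V)$-equivariant isomorphism. We call $z$ \emph{skew} if the form
$\langle zu,v\rangle$ is symmetric. This is the case if and only if $[z]$ is a
symmetric tensor.

In a direct sum $V^N$, the subscript $i$ refers to the $i$-th summand. Thus,
we have the copies $\omega_i\in\Lambda^2V_i$ of the invariant bivector
$\omega:=\sum_su_s\wedge v_s$ and, for $i\ne j$, the bivectors
$[z]_{ij}\in V_i\otimes V_j\subset\Lambda^2(V^N)$. Given a symmetric
$(N\times N)$-matrix $q$, consider the $\Sp(V)$-invariant bivector
\begin{equation}\label{eq.omega}
\omega(q):=\sum_iq_{ii}\omega_i+\sum_{i<j}q_{ij}[\mathrm{id}]_{ij}
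=\sum_{s=1}^e\sum_{i,j}q_{ij}\,(u_s)_i\wedge(v_s)_j.
\end{equation}
If $N=n+2m$, we let $U':=V^n$ and $U'':=V^{2m}$ and, for $z\in\End V$, put
\begin{equation}\label{eq.Gamma}
\theta(q,z):=\omega(q)+\sum_{i=1}^m[z]_{n+2i-1,\,n+2i},\qquad
\Gamma_q(z):={\textstyle\int}\exp\theta(q,z)\in\Lambda(V^n).
\end{equation}

\subsection{Good filtrations}\label{s.good}
Let $G$ be a connected reductive group over an algebraically closed
field~$\kk$. For a dominant weight $\lambda$, denote by $\nabla(\lambda)$ the
induced module of highest weight~$\lambda$. A finite dimensional $G$-module is
\emph{good} if it has a filtration with quotients of the form
$\nabla(\lambda)$. A graded module is good if so is each homogeneous component.
The following facts hold in every characteristic, including~$2$.

\begin{enumerate}
\item[(G1)] If $U$ is good, then $H^1(G,U)=0$, and $\dim U^G$ equals the
dimension of the invariants in the complex representation with the same formal
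character. If $U'\subset U$ are both good, then so is $U/U'$.
See \cite[II.4.13, II.4.16, II.4.17]{Ja}.
\item[(G2)] A tensor product of good modules is good, see~\cite{Ma}.
\item[(G3)] If $U$ is good and $\lambda$ is a maximal weight of $U$ of
multiplicity one, then any nonzero homomorphism $U\to\nabla(\lambda)$ is onto
and has good kernel. Indeed, the filtration can be chosen with
$\nabla(\lambda)$ on top, see \cite[II.4.16]{Ja}, and
$\dim\Hom_G(U,\nabla(\lambda))\le1$ by Frobenius reciprocity.
\item[(G4)] For a symplectic space $V$, each good $\GL(V)$-module is good as
an $\Sp(V)$-module. This applies, in particular, to $\Lambda^jV$.
See \cite[\S3.2]{HM}; the case of characteristic~$2$ is due to Donkin.
\item[(G5)] The $\GL(U)$-modules $\Sym^j(\Sym^2U)$ and $\Sym^j(\Lambda^2U)$
are good, see~\cite{Bo}.
\end{enumerate}

We also need the Cauchy filtration, see \cite[Theorem~III.1.4]{ABW}. For a
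partition $\lambda$ of~$d$, let
$\Lambda^\lambda U:=\bigotimes_i\Lambda^{\lambda_i}U$, and consider the map
\begin{equation}\label{eq.minors}
\Lambda^\lambda U\otimes\Lambda^\lambda U\longrightarrow\Sym^d(U\otimes U)
\end{equation}
given by the products of minors of sizes $\lambda_1,\lambda_2,\dots$\,. Let
$\CF_\lambda$ and $\CF_{>\lambda}$ be the sums of the images of these maps over
the partitions $\mu\ge\lambda$ and $\mu>\lambda$, respectively, in the
lexicographic order.

\begin{enumerate}
\item[(G6)] The submodules $\CF_\lambda$ exhaust $\Sym^d(U\otimes U)$, and
\eqref{eq.minors} induces an isomorphism
$L_\lambda U\otimes L_\lambda U\cong\CF_\lambda/\CF_{>\lambda}$. Here, the
Schur module $L_\lambda U$ is the quotient $\nabla(\lambda')$ of
$\Lambda^\lambda U$, where $\lambda'$ is the conjugate partition.
\end{enumerate}

\section{Localization}\label{S.local}

\subsection{Lefschetz classes as invariants}
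Let $X$ be a CM abelian variety. The $\Q$-torus
$T_E:=\{a\in E^\times\mid a\bar a=1\}$ acts on
$H^*(X;\Q)=\Lambda H^1(X;\Q)$. We recall the proof of a well-known fact.

\begin{lemma}\label{lem.torus}
The ring $\bL(X)$ consists of all $T_E$-invariant integral classes. Its
component of degree two is $\NS(X)$.
\end{lemma}

\begin{proof}
Split $H^1(X;\C)=\bigoplus_\sigma H_\sigma$ according to the homomorphisms
$\sigma\colon E\to\C$. Since $X$ is isogenous to a product of powers of
pairwise non-isogenous simple CM varieties, each $H_\sigma$ has pure Hodge
type, opposite to that of $H_{\bar\sigma}$. The algebra of invariants is
generated by the spaces $H_\sigma\otimes H_{\bar\sigma}$, which are of type
$(1,1)$. Conversely, any Rosati involution restricts to the complex
conjugation on the centre~$E$. Hence, all polarizations are $T_E$-invariant,
and they span $\NS(X)$. Now apply the Lefschetz theorem on $(1,1)$-classes.
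\end{proof}

\subsection{The local factors}\label{s.factors}
Assume that $X$ is maximal at~$p$. Let $\kk$ be an algebraic closure of
$\mathbb F_p$, let $W$ be its ring of Witt vectors, and let $\bar K$ be an
algebraic closure of the fraction field of~$W$.

Both $\CO_F\otimes W$ and $\CO_E\otimes W$ are products of discrete valuation
rings with residue field~$\kk$. Fix a factor $\CO_0$ of the former, and let
$\CO\supset\CO_0$ be the part of the latter lying over it. The ring $\CO_0$ is
totally ramified over~$W$. Its degree $e$ is the ramification index of the
corresponding prime of~$F$, and every prime over $p$ occurs in this way.

There is an element $x\in\CO$ such that
\begin{equation}\label{eq.x}
\begin{gathered}
\CO=\CO_0\oplus\CO_0x,\qquad
y:=x\bar x\ \text{ is a uniformizer of }\CO_0,\\
\text{and }b:=x+\bar x\ \text{ either equals $1$ or belongs to }y\CO_0.
\end{gathered}
\end{equation}
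Indeed, either $\CO$ is a ramified quadratic extension of $\CO_0$, and we take
for $x$ a uniformizer of~$\CO$, or $\CO=\CO_0\times\CO_0$, and we take
$x=(\varpi,1-\varpi)$ with $\varpi$ a uniformizer of~$\CO_0$. In both cases,
$1,y,\dots,y^{e-1}$ is a $W$-basis for $\CO_0$, and
$\CO_0\otimes_W\kk=\kk[y]/(y^e)$.

Let $V$ be $\CO$ regarded as a $W$-module, with the alternating form
\begin{equation}\label{eq.form}
\langle c+c'x,\ d+d'x\rangle:=
\text{the coefficient of $y^{e-1}$ in }c'd-cd',
\end{equation}
where $c,c',d,d'\in\CO_0$. This form is perfect, as can be seen modulo~$p$.
Note that $c'd-cd'$ is the coefficient of $x$ in
$(c+c'x)\overline{(d+d'x)}$. Therefore,
$\langle au,v\rangle=\langle u,\bar av\rangle$ for $a\in\CO$. It follows that
\[
T:=\{a\in\CO\otimes_W\bar K\mid a\bar a=1\}
\]
is a maximal torus of $\Sp(V\otimes_W\bar K)$.

The part of $H^1(X)\otimes W$ lying over $\CO_0$ is torsion free and has the
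same rank $n\ge1$ over each factor of~$\CO$. Hence, it is isomorphic to~$V^n$.
Introduce
\begin{itemize}
\item $L\subset\Lambda(V^n)$, the elements that become $T$-invariant
over~$\bar K$;
\item $L^2:=L\cap\Lambda^2(V^n)$;
\item $P\subset L$, the $W$-span of the elements $\exp\theta$, $\theta\in L^2$;
\item $S\subset L$, the $W$-subalgebra generated by~$L^2$.
\end{itemize}
The submodule $L$ is primitive. The weights of $T$ on $V^n$ form $e$
independent pairs of opposite characters, each of multiplicity~$n$, so that
\begin{equation}\label{eq.rank}
\rank L=\biggl(\sum_j\binom nj^2\biggr)^{\!e}=\binom{2n}n^{e}.
\end{equation}

Over $\bar K$, the torus $T_E$ is the product of the tori~$T$. By
Lemma~\ref{lem.torus}, and since a tensor product of primitive submodules is
primitive, we have
\begin{equation}\label{eq.product}
\bL(X)\otimes W=\bigotimes L,\qquad
\NS(X)\otimes W=\bigoplus L^2,\qquad
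\bS(X)\otimes W=\bigotimes S,
\end{equation}
all operations running over the factors~$\CO_0$. Besides, \eqref{eq.exp} shows
that the ring $\bP(X)\otimes W$ contains each module~$P$.

\section{Covariants of one matrix}\label{S.cov}

In this section, $V$ is a symplectic space of dimension $2e$ over an
algebraically closed field $\kk$ of any characteristic. We fix $n\ge1$ and let
$G:=\Sp(V)$ and $M:=\Lambda(V^n)$. By (G2) and (G4), the module $M$ is good.

A \emph{covariant} is a $G$-equivariant polynomial map $\End V\to M$,
\emph{i.e.}, an element of $(M\otimes\kk[\End V])^G$. For $z\in\End V$, let
\[
C(z):=\{f(z)\mid f\text{ is a covariant}\}\subset M.
\]

\subsection{Invariants in the exterior algebra}
The following lemma is a form of the first fundamental theorem,
\emph{cf.}\ the Howe duality in~\cite{AR}. We include a proof valid in all
characteristics.

\begin{lemma}\label{lem.FFT}
For any $N$, the space $\Lambda(V^N)^G$ is spanned by the elements
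$\exp\omega(q)$, where $q$ runs over the symmetric $(N\times N)$-matrices.
\end{lemma}

\begin{proof}
In characteristic zero, the span in question is the subalgebra generated by
the bivectors $\omega(q)$, and the statement follows from Weyl's theorem on
the invariants of $G$ in the tensor powers of~$V$. The dimension of
$\Lambda(V^N)^G$ does not depend on the characteristic, by (G1). Thus, it
suffices to show the same for the dimension of the span.

The latter equals the dimension of the space spanned by the coordinates of the
map $q\mapsto\exp\omega(q)$. By~\eqref{eq.omega}, the nonzero coordinates are,
up to sign, all products of $e$ minors of~$q$, of arbitrary sizes, the empty
minor being~$1$. The minors of $q$ are the Pl\"ucker coordinates on the big
cell of the Lagrangian Grassmannian $Y$ of $\kk^{2N}$. Hence, the space of
coordinates is isomorphic to the image of the nonzero homomorphism of
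$\Sp_{2N}$-modules
\[
\bigl(\Lambda^N(\kk^{2N})^\vee\bigr)^{\otimes e}\longrightarrow
H^0(Y,\CO_Y(e))=\nabla(e\varpi_N),
\]
where $\varpi_N$ is the last fundamental weight. By (G2)--(G4), this
homomorphism is onto. The dimension of $\nabla(e\varpi_N)$ is given by Weyl's
formula in any characteristic.
\end{proof}

\subsection{A spanning set of covariants}
Recall the maps $\Gamma_q$ defined in~\eqref{eq.Gamma}. They are covariants,
as each step of their construction is equivariant.

\begin{lemma}\label{lem.span}
Every covariant is a linear combination of the covariants $\Gamma_q$, where
$q$ runs over the symmetric matrices of sizes $n+2m$, $m\ge1$.
\end{lemma}

\begin{proof}
It suffices to consider a homogeneous covariant $f$ of some degree~$d$. Choose
$m\ge\max\{d,1\}$ and consider the $G$-equivariant map
\[
\pi\colon\Lambda(V^{2m})\to\kk[\End V],\qquad
\pi(\alpha)(z):={\textstyle\int}\alpha\wedge
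\exp\sum\nolimits_i[z]_{2i-1,2i}.
\]
Let $U:=V^\vee$, so that $\kk[\End V]=\Sym(U\otimes U)$ and
$\Lambda^{2e-j}V\cong\Lambda^jU$. The coordinates of the $j$-th divided power
of $[z]_{2i-1,2i}$ are, up to sign, the $(j\times j)$-minors of~$[z]$. Given a
partition $\lambda$ of $d$ with parts not exceeding $2e$, pad it with zeros to
length~$m$. Then the restriction of $\pi$ to the summand
\[
\bigotimes_{i=1}^m
\bigl(\Lambda^{2e-\lambda_i}V_{2i-1}\otimes\Lambda^{2e-\lambda_i}V_{2i}\bigr)
\cong\Lambda^\lambda U\otimes\Lambda^\lambda U
\]
is, up to sign, the map~\eqref{eq.minors}.

The kernel of $\Lambda^\lambda U\to L_\lambda U$ is a good $G$-module, by (G3)
applied to $\GL(U)$ and by (G4). By (G2), the epimorphism
\[
M\otimes\Lambda^\lambda U\otimes\Lambda^\lambda U\longrightarrow
M\otimes L_\lambda U\otimes L_\lambda U
=M\otimes(\CF_\lambda/\CF_{>\lambda})
\]
also has good kernel. By (G1), it is onto on the invariants. Hence, if
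$f\in M\otimes\CF_\lambda$, we can subtract from $f$ the image of an invariant
under $\mathrm{id}\otimes\pi$ and obtain an element of
$M\otimes\CF_{>\lambda}$. After finitely many steps, we conclude that
$f=(\mathrm{id}\otimes\pi)(I)$ for some
\[
I\in\bigl(M\otimes\Lambda(V^{2m})\bigr)^G=\Lambda(V^{n+2m})^G.
\]
By Lemma~\ref{lem.FFT}, the invariant $I$ is a combination of the elements
$\exp\omega(q)$, and $(\mathrm{id}\otimes\pi)(\exp\omega(q))=\Gamma_q$.
\end{proof}

\subsection{The graded model}\label{s.graded}
From now on, $V=R\oplus Rx$, where $R:=\kk[y]/(y^e)$ and $x$ is a symbol, and
the form is given by~\eqref{eq.form}. For $b\in R$, define $x_b\in\End V$ by
\begin{equation}\label{eq.xb}
x_b(c+c'x):=-c'y+(c+bc')x.
\end{equation}
This is the multiplication by $x$ in the ring $R[x]/(x^2-bx+y)$. The form does
not depend on~$b$.

We start with $b=0$. In this case, $V=\kk[x]/(x^{2e})$ with $y=-x^2$ and
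$\bar x=-x$. The operator $x_0$ is skew, and $\langle x^i,x^j\rangle$ equals
$\pm1$ if $i+j=2e-1$ and $0$ otherwise.

Let $\fg\subset\End V$ be the space of skew operators; its dimension is
$2e^2+e$. For $z\in\fg$, one has
\[
\det(t-z)=t^{2e}+c_1(z)t^{2e-2}+\dots+c_e(z).
\]
(The other coefficients are integral polynomials in the entries of the
symmetric tensor $[z]$, and they vanish in characteristic zero.) Let
$\CN\subset\fg$ be the subscheme $c_1=\dots=c_e=0$. The next lemma is classical
in characteristic other than~$2$.

\begin{lemma}\label{lem.cone}
The sequence $c_1,\dots,c_e$ is regular, the scheme $\CN$ is reduced and
irreducible, and the $G$-orbit of $x_0$ is dense in~$\CN$.
\end{lemma}

\begin{proof}
The points of $\CN$ are the nilpotent skew operators~$z$. If $v\ne0$ and
$zv=0$, then $zV\subset v^\perp$, and $z$ induces a nilpotent skew operator on
$v^\perp\!/\kk v$. By induction, there is a complete flag $(Q_i)$ in $V$ such
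that $Q_i^\perp=Q_{2e-i}$ and $zQ_i\subset Q_{i-1}$. In a basis $(w_i)$ adapted
to the flag, the last condition means that the entries
$\langle zw_i,w_j\rangle$ of a symmetric matrix vanish for $i+j\le2e+1$. This
leaves $e^2$ free entries. The flags form an irreducible variety of
dimension~$e^2$. Hence, $\CN$ is irreducible and
$\dim\CN\le2e^2=\dim\fg-e$. It follows that $\dim\CN=2e^2$, the sequence is
regular, and $\CN$ is Cohen--Macaulay.

For $0\le i<e$, consider the skew operator
$z_i\colon w\mapsto\langle w,x^i\rangle x^i$. The adjugate of $t-x_0$ is
$\sum_jt^{2e-1-j}x_0^j$. Therefore, the derivative of $\det(t-z)$ at $x_0$ in
the direction $z_i$ equals
\[
-\sum\nolimits_jt^{2e-1-j}\langle x^{i+j},x^i\rangle=\pm t^{2i}.
\]
Thus, the differentials of $c_1,\dots,c_e$ are independent at~$x_0$. An
irreducible Cohen--Macaulay scheme with a smooth point is reduced.

The stabilizer of $x_0$ in $G$ is the kernel of the homomorphism
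\[
\bigl(\kk[x]/(x^{2e})\bigr)^\times\to R^\times,\qquad a\mapsto a\bar a.
\]
This homomorphism is onto, since a polynomial in $y$ splits into linear
factors and $c^2+y=(c+x)(c-x)$. Hence, the stabilizer has dimension~$e$, and
the orbit has dimension $\dim G-e=2e^2$.
\end{proof}

\begin{lemma}\label{lem.x0}
One has $\dim C(x_0)=\binom{2n}n^e$.
\end{lemma}

\begin{proof}
Let $U:=V^\vee$. The ideal $J$ of $\fg$ in $\kk[\End V]=\Sym(U\otimes U)$ is
generated by the kernel $\Lambda^2U$ of the projection
$U\otimes U\to\Sym^2U$. We have
\[
J^j\!/J^{j+1}=\Sym^j(\Lambda^2U)\otimes\Sym(\Sym^2U).
\]
In each degree, the filtration by the powers of $J$ is finite. By (G2), (G4),
and (G5), both $J$ and $\kk[\fg]$ are good.

Put $A_i:=\kk[\fg]/(c_1,\dots,c_i)$. By Lemma~\ref{lem.cone}, there are exact
sequences of $G$-modules
\[
0\longrightarrow A_{i-1}\overset{c_i}\longrightarrow A_{i-1}
\longrightarrow A_i\longrightarrow0.
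\]
By induction, each $A_i$ is good, see (G1), and its graded character does not
depend on the characteristic. Using (G1) and (G2), we draw two conclusions.
First, the restriction
\[
(M\otimes\kk[\End V])^G\longrightarrow(M\otimes\kk[\CN])^G
\]
is onto. Second, the dimension of its target is the same as over~$\C$.

By Kostant's theorem~\cite{Ko}, the multiplicity of an irreducible
representation in $\C[\CN]$ equals the dimension of its zero weight space.
Hence, the dimension of the target is that of the zero weight space of~$M$,
which is $\binom{2n}n^e$, as in~\eqref{eq.rank}. Finally, the evaluation at
$x_0$ is injective on $(M\otimes\kk[\CN])^G$, because $\CN$ is reduced and the
orbit of $x_0$ is dense.
\end{proof}

\subsection{Degeneration to the graded model}
We can now treat all operators that arise from~\eqref{eq.x}.

\begin{proposition}\label{prop.bound}
If $b=1$ or $b\in yR$, then $\dim C(x_b)\ge\binom{2n}n^e$.
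\end{proposition}

\begin{proof}
The set $\Omega$ of all $b\in R$ satisfying the inequality is Zariski open,
since linear independence of the values of given covariants is an open
condition. By Lemma~\ref{lem.x0}, we have $0\in\Omega$.

The dimension of $C(z)$ does not change when $z$ is conjugated by an element
of~$G$. As the space of covariants is graded, it does not change when $z$ is
multiplied by a nonzero scalar either. For $t\in\kk^\times$, define
$h_t\in\GL(V)$ by
\[
h_t\bigl(c(y)+c'(y)x\bigr):=c(t^2y)+tc'(t^2y)x.
\]
This map multiplies the form by $t^{2e-1}$; hence, it is a scalar multiple of
an element of~$G$. From~\eqref{eq.xb} we get
\[
h_tx_bh_t^{-1}=t\,x_{b_t},\qquad\text{where }b_t(y):=t^{-1}b(t^2y).
\]
Thus, $b\in\Omega$ whenever $b_t\in\Omega$ for some~$t$. If $b=1$, then $b_t$
tends to $0$ as $t\to\infty$. If $b\in yR$, then $b_t$ tends to $0$ as $t\to0$.
In both cases, the curve $\{b_t\}$ meets the open set~$\Omega$.
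\end{proof}

\section{Proofs of the principal results}\label{S.proofs}

In \S\ref{proof.P} and \S\ref{proof.S}, we return to the notation of
\S\ref{s.factors}. Note that a finite abelian group has order prime to $p$ if
and only if its tensor product with $W$ vanishes.

\subsection{Proof of Theorem~\ref{th.P}}\label{proof.P}
In view of~\eqref{eq.product}, we need to show that $P=L$ for each local
factor. Regard the element $x$ given by~\eqref{eq.x} as an endomorphism
of~$V$. Its reduction modulo $p$ is one of the operators $x_b$ in
Proposition~\ref{prop.bound}. Let $\bar P$ be the image of $P$ in
$M:=\Lambda(V^n)\otimes_W\kk$. We assert that
\begin{equation}\label{eq.inclusion}
C(x_b)\subset\bar P.
\end{equation}

Fix $m\ge1$, and let $q$ be a symmetric matrix of size $n+2m$ over~$W$. Since
$T$ is symplectic and commutes with~$x$, the bivector $\theta(q,x)$ is
$T$-invariant. Let $\Delta(q)$ be the Pfaffian of its component in
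$\Lambda^2(V^{2m})$. If $\Delta(q)$ is a unit, Lemma~\ref{lem.Gauss} gives
\[
\Gamma_q(x)=\Delta(q)\exp\theta',\qquad\theta'\in\Lambda^2(V^n).
\]
The bivector $\theta'$ is canonically determined by $T$-invariant data. Hence,
$\theta'\in L^2$ and $\Gamma_q(x)\in P$.

For a scalar matrix $q=t\cdot\mathrm{id}$, the value $\Delta(q)$ is a
polynomial in $t$ with invertible leading coefficient. Therefore, $\Delta$ is
not identically zero modulo~$p$. Since any symmetric matrix over $\kk$ lifts
to~$W$, we have $\Gamma_q(x_b)\in\bar P$ for a dense open set of symmetric
matrices $q$ over~$\kk$. This is a closed condition on~$q$; hence, it holds for
all~$q$. Now \eqref{eq.inclusion} follows from Lemma~\ref{lem.span}.

By \eqref{eq.inclusion}, Proposition~\ref{prop.bound}, and~\eqref{eq.rank},
\[
\dim\bar P\ge\binom{2n}n^e=\rank L.
\]
Since $L$ is primitive, $L/pL$ is a subspace of $M$ of dimension $\rank L$, and
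it contains~$\bar P$. Thus, $\bar P=L/pL$, and $P=L$ by Nakayama's lemma.
\qed

\subsection{Proof of Theorem~\ref{th.S}}\label{proof.S}
Consider a local factor with $e<p$. We will show that $S=L$.

The weights of $T$ on $V$ are pairwise distinct. Hence, the endomorphisms of
$V$ commuting with $T$ are the multiplications by elements of~$\CO$, and $L^2$
is spanned by its intersections with the submodules $\Lambda^2V_i$ and by the
bivectors $[a]_{ij}$, $a\in\CO$, $i<j$. The $T$-equivariant map $V\to V^n$,
$w\mapsto(aw)_i+w_j$, takes $\omega$ to
\[
\bigl(\Lambda^2a(\omega)\bigr)_i+\omega_j+[a]_{ij}.
\]
It follows that $L^2$ is additively generated by those of its elements
$\theta$ that lie in the exterior square of a submodule of rank~$2e$. For such
an element, $\theta^{[j]}=0$ if $j>e$, so that
\[
\exp\theta=\sum_{j\le e}\theta^j\!/j!\in S.
\]
By~\eqref{eq.exp}, we have $P\subset S$, and $S=L$ by \S\ref{proof.P}. If
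$e_p(X)<p$, this applies to all factors, and \eqref{eq.product} gives
$\bS(X)\otimes W=\bL(X)\otimes W$.

Now, consider a factor with $e\ge p$. We assert that $S$ does not contain a
generator of the top exterior power of~$V_1$, although this generator belongs
to~$L$. The projection $V^n\to V_1$ is $T$-equivariant; hence, we can assume
that $n=1$. Identify $V$ with $V^\vee$ by means of the form, so that bivectors
become alternating forms on~$V$. Each $\ell\in\Hom_W(\CO_0,W)$ defines a
$T$-invariant form
\[
\theta_\ell(c+c'x,\ d+d'x):=\ell(c'd-cd').
\]
The map $\ell\mapsto\theta_\ell$ has a left inverse, as
$\ell(c')=\theta_\ell(c'x,1)$. Since $\rank L^2=e$, this map is an isomorphism
onto~$L^2$. Let $\xi_i,\eta_i$, $0\le i<e$, be the basis dual to $y^ix,y^i$.
Then $L^2/pL^2$ is spanned by the forms
\[
\vartheta_s:=\sum_{i+j=s}\xi_i\wedge\eta_j,\qquad0\le s\le e-1.
\]
Assign weight $i$ to $\xi_i$ and~$\eta_i$. The top exterior power has weight
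$e(e-1)$, whereas $\vartheta_s$ has weight~$s$. Thus, the only product of $e$
forms $\vartheta_s$ that can be nonzero is
\[
\vartheta_{e-1}^e=\pm e!\;\xi_0\wedge\dots\wedge\xi_{e-1}\wedge
\eta_0\wedge\dots\wedge\eta_{e-1},
\]
and it vanishes modulo~$p$. This proves the assertion. Hence, $S\ne L$, and
\eqref{eq.product} implies that $\bS(X)\otimes W\ne\bL(X)\otimes W$.
\qed

\subsection{Proof of Theorem~\ref{th.IHC}}\label{proof.IHC}
Each power $X^n$ is maximal, and $e_p(X^n)=e_p(X)$. Since $X$ is
nondegenerate, $\Hdg(X^n)=\bL(X^n)$.

In case~\eqref{IHC.1}, Theorem~\ref{th.S} gives $\Hdg(X^n)=\bS(X^n)$, and the
elements of this ring are algebraic.

In case~\eqref{IHC.2}, Theorem~\ref{th.P} gives $\Hdg(X^n)=\bP(X^n)$. The
minimal class of a product polarization is the sum of the images of the
minimal classes of the factors. Hence, the minimal class of $X^n$ is
algebraic. (For a Jacobian, the minimal class is the class of the curve.)
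According to \cite[Theorem~1.1]{BG}, on a principally polarized abelian variety
with algebraic minimal class, the divided powers of any algebraic class of
positive degree are algebraic. Thus, $\bP(X^n)$ consists of algebraic classes.
\qed

\section{Examples}\label{S.examples}

Recall, see~\cite{Go}, that the Hodge group of an abelian variety $A$ of CM
type $(E,\Phi)$, where $E$ is a field of degree $2\dim A$, is a subtorus
of~$T_E$. Its dimension is the rank of the group spanned by the Galois
conjugates of $\Phi-\bar\Phi$. If $E$ is abelian, this rank equals the number
of odd characters $\chi$ such that $\sum_{\sigma\in\Phi}\chi(\sigma)\ne0$, see
Kubota~\cite{Ku}. If the rank equals $\dim A$, the Hodge group is~$T_E$. Then
$\End(A)\otimes\Q=E$, and $A$ is simple and, by Lemma~\ref{lem.torus},
nondegenerate.

\subsection{Simple varieties of arbitrary dimension}\label{s.all.dim}
If the discriminant of $F$ is odd and square free, then $e_2=1$ and $e_p\le2$
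for all odd~$p$. If $F$ is abelian of odd square free conductor, then $e_p$
divides $p-1$. Thus, Corollary~\ref{cor.list}\eqref{list.1} follows from
Theorem~\ref{th.IHC}\eqref{IHC.1}.

To construct such a variety of dimension~$g$, choose a prime
$\ell\equiv1\bmod2g$, and let $F\subset\Q(\zeta_\ell)$ be the subfield of
degree~$g$; it is totally real. Choose a rational prime totally split in~$F$.
Take a totally positive element $\beta\in F$ that has valuation one at one
prime above it and valuation zero at the others. The conjugates of $-\beta$
are then independent modulo squares. Hence, for $E:=F(\sqrt{-\beta})$, the
Galois group acts transitively on the $2^g$ CM types, and each type has
rank~$g$. For any type $\Phi$ and any fractional ideal $\mathfrak a\subset E$,
the variety $\C^g\!/\Phi(\mathfrak a)$ is simple, maximal, and nondegenerate.

\subsection{Varieties of small dimension}\label{s.small}
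If $\dim X\le3$, the rational Hodge rings of all powers of $X$ are generated by
divisors, see Moonen and Zarhin~\cite{MZ}. If, in addition, $X$ is principally
polarized, it is a product of Jacobians, see Oort and Ueno~\cite{OU}. Hence,
Corollary~\ref{cor.list}\eqref{list.2} follows from
Theorem~\ref{th.IHC}\eqref{IHC.2}.

\subsection{Hyperelliptic curves}\label{s.curves}
For a primitive odd Dirichlet character $\chi$ modulo $N$, one has the
classical formula
\begin{equation}\label{eq.half}
\sum_{0<a<N/2}\chi(a)=(\bar\chi(2)-2)B_{1,\chi}\ne0.
\end{equation}

The Jacobian $J$ of the curve $y^2=x^p+1$ has complex multiplication by
$\Z[\zeta_p]$, of type $\{a\mid0<a<p/2\}$. By~\eqref{eq.half}, it is
nondegenerate. The only prime that can ramify is $p$, and $e_p(J)=(p-1)/2$.
Thus, the integral Hodge ring of each power $J^n$ is generated by divisor
classes.

Let now $J$ be the Jacobian of the curve $y^2=x^{2^r+1}-x$, $r\ge2$. Put
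$N:=2^{r+1}$ and $\zeta:=\zeta_N$. The automorphism
$(x,y)\mapsto(\zeta^2x,\zeta y)$ gives $J$ complex multiplication by
$\Z[\zeta]$, of type $\{a\text{ odd}\mid0<a<N/2\}$. This type is invariant
under $a\mapsto N/2-a$. Hence, it is induced from $E:=\Q(\zeta-\zeta^{-1})$,
and $J$ is isogenous to the square of a variety $A$ with complex
multiplication by~$E$. The odd characters of $E$ are the primitive odd
characters modulo~$N$. By~\eqref{eq.half}, the variety $A$ is simple and
nondegenerate. Since $\CO_E\subset\Z[\zeta]$, the Jacobian $J$ is maximal, and
Theorem~\ref{th.IHC}\eqref{IHC.2} applies. Here, $e_2(J)=2^{r-2}$. For $r\ge3$,
Theorem~\ref{th.S} shows that the divisor classes alone do not generate
$\Hdg(J)$, so that the divided powers are needed.

Finally, let $C$ be any of these curves. As an integral Hodge structure,
$H^*(C^n)$ is a direct sum of K\"unneth components, each of which is the
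product of $H^1(C)^{\otimes j}$ and an algebraic class on the remaining
factors. A Hodge class in $H^1(C)^{\otimes j}$ is the pull-back of a Hodge
class in $H^1(J)^{\otimes j}\subset H^j(J^j)$, which we know to be algebraic.
This completes the proof of Corollary~\ref{cor.list}.
\qed

\subsection{A non-maximal order}\label{s.nonmax}
Let $A_1,A_2$ be non-isogenous CM elliptic curves, let $a_i\in A_i$ be points
of order~$p$, and let $X:=(A_1\times A_2)/\langle(a_1,a_2)\rangle$. Identify
the rational cohomology of $X$ with that of $A_1\times A_2$, and denote by
$\theta_i$ the pull-back of the class of a point of~$A_i$. Then $\NS(X)$ is
generated by $p\theta_1$ and $p\theta_2$, whereas $H^4(X)$ is generated by
$p\theta_1\theta_2$. Hence, $\bL(X)/\bP(X)\cong\Z/p$, and the maximality
assumption in Theorem~\ref{th.P} cannot be dropped.

\end{document}
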